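\documentclass[12pt]{amsart}
\usepackage{geometry,amsmath,amsthm,amsfonts,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}

\def\calE{\mathcal{E}}
\def\calF{\mathcal{F}}
\def\calG{\mathcal{G}}
\def\calH{\mathcal{H}}
\def\calO{\mathcal{O}}
\def\calP{\mathcal{P}}
\def\calU{\mathcal{U}}
\def\scrM{\mathscr{M}}
\def\scrN{\mathscr{N}}
\def\gothS{\mathfrak{S}}
\def\gothX{\mathfrak{X}}
\def\gotha{\mathfrak{a}}
\def\gothm{\mathfrak{m}}
\def\gothn{\mathfrak{n}}
\def\gothp{\mathfrak{p}}
\def\AAA{\mathbb{A}}
\def\NN{\mathbb{N}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
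\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\an}{\mathrm{an}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\Ig}{\mathrm{Ig}}
\newcommand{\tE}{\widetilde{\mathcal{E}}}

\begin{document}

\title[Nearly overconvergent forms of infinite order]{A $q$-expansion principle for nearly overconvergent automorphic forms of infinite order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, on a Shimura variety of Hodge type with ordinary locus, a nearly overconvergent form of possibly infinite order is determined by the $p$-adic automorphic form that it defines. In particular, the coordinates of the unit root splitting satisfy no analytic relation with overconvergent coefficients. This extends the theorem of Coleman, Gouv\^ea and Jochnowitz on the transcendence of $E_2$. We deduce it from an analogue of Chow's theorem, valid for every overconvergent $F$-isocrystal: the overconvergent analytic relations satisfied by the slope filtration are generated by algebraic ones.

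\vspace*{12pt}
\noindent\textsc{R\'esum\'e.} Sur une vari\'et\'e de Shimura de type Hodge ayant un lieu ordinaire, nous montrons qu'une forme quasi-surconvergente, d'ordre \'eventuellement infini, est d\'etermin\'ee par la forme automorphe $p$-adique associ\'ee. Cela r\'esulte d'un analogue du th\'eor\`eme de Chow pour la filtration par les pentes d'un $F$-isocristal surconvergent.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This article compares two kinds of $p$-adic automorphic forms. Nearly overconvergent forms are functions of an abelian variety together with a splitting of its Hodge filtration, while the forms of Serre and Katz are functions on the Igusa tower. One passes from the first kind to the second by evaluating at the unit root splitting \cite{katz}. On the modular curve, this amounts to substituting the Eisenstein series $E_2$ for a variable. Coleman, Gouv\^ea and Jochnowitz \cite{CGJ} proved that $E_2$ is transcendental over the overconvergent modular forms, so nothing is lost when the dependence on that variable is polynomial. This is what allows one to treat nearly overconvergent forms as $q$-series, as in \cite{DR} and \cite{urban}.

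The $p$-adic powers of the Gauss--Manin connection, which are needed for the $p$-adic $L$-functions of finite slope families, produce power series instead of polynomials. Such forms \emph{of infinite order} were introduced by Andreatta--Iovita \cite{AI} and Graham--Pilloni--Rodrigues Jacinto \cite{GPR}, and on Shimura varieties of Hodge type by Graham--van Hoften--Howe \cite{GHH}. Whether they too are determined by the associated $p$-adic forms is no longer a question of algebraic independence. We show that they are.

Consider a Shimura variety of Hodge type with hyperspecial level at an odd prime $p$, and a place of its reflex field with completion $\QQ_p$. Let $\scrM$ be the ring of functions on the generic fiber of the Igusa tower. Let $\scrN^\dagger$ be the ring of nearly overconvergent forms of \cite{GHH}, in which all $p$-adic weights and all orders are allowed. The definitions are recalled in Section~\ref{S:forms}.

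\begin{thmA}
The natural map $\scrN^\dagger \to \scrM$ is injective.
\end{thmA}

Theorem A comes from a statement that does not involve Shimura varieties. Let $X$ be a smooth geometrically connected variety over a finite field, with a smooth lift. Let $\calE^\dagger$ be the field of functions that are overconvergent on some dense open subset of $X$, and let $\calE$ be its completion. An overconvergent $F$-isocrystal on $X$ has a slope filtration over $\calE$. Any collection of steps of this filtration defines a point $y$ of a product of Grassmannians, with affine coordinates $y_1, \dots, y_d \in \calE$. We write $\calO_y$ for the ring of power series in $d$ variables, with uniformly overconvergent coefficients, that converge near $y$ (see \S\ref{S:near a section}).

\begin{thmB}
The ideal of elements of $\calO_y$ that vanish at $y$ is generated by polynomials with coefficients in $\calE^\dagger$. The subvariety of the product of Grassmannians that these polynomials define is stable under the geometric monodromy group.
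\end{thmB}

For forms of finite order, injectivity results were obtained in \cite{CGJ} and \cite{urban} on modular curves, and by Liu \cite{liu} on Siegel varieties. On a curve there is only one variable, and Weierstrass preparation turns an analytic relation into an algebraic one. In two variables, algebraic independence does not imply analytic independence (Example~\ref{E:exp}). To our knowledge, Theorem A was not known on any Shimura variety of dimension at least two. The position of the slope filtration inside an overconvergent $F$-isocrystal is the subject of the theorems of Tsuzuki \cite{tsuzuki2} and D'Addezio \cite{daddezio2}. These concern objects of finite rank, and so detect polynomial relations only. The new part of Theorem B is its first assertion; the second is a standard argument of differential Galois theory.

The proof has two steps. We first expand all the relations in Taylor series at $y$. The resulting ideal is stable under Frobenius, whose slopes on the cotangent space are all negative. It is therefore quasi-homogeneous, and is generated by polynomials, as in the classical proof of Chow's theorem by passage to the affine cone. These polynomials have coefficients in a very large field, in which overconvergence has been forgotten. The second step recovers it: for a generic choice of radii, division by a standard basis converges on a whole neighborhood of the generic point of $X$, and this brings the coefficients back to $\calE^\dagger$.

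As an application, we determine which twists of an overconvergent Siegel modular form by a $p$-adic character of the discriminant are again overconvergent (Corollary~\ref{C:twists}). Theorem B also applies to the slope filtration on a $\mu$-ordinary locus, but we do not consider nearly overconvergent forms in that setting.

\section{Nearly overconvergent forms as germs along the Igusa tower}
\label{S:forms}
This section collects the definitions behind Theorem A. We follow \cite{GHH}, to which we refer for the constructions.

\subsection{Analytic spaces}
\label{S:analytic}
Let $K$ be a finite extension of $\QQ_p$, with ring of integers $\calO_K$, uniformizer $\varpi$ and residue field $k$. We use the analytic spaces of Berkovich. For an $\calO_K$-scheme $\gothX$ of finite type, $\gothX^\an$ denotes the analytification of $\gothX_K$. The maximal ideal of a local ring $\calO_{Z,z}$ consists of the germs $f$ with $|f(z)|=0$, and it may well be zero. We will use the following three facts.
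\begin{itemize}
\item[(A1)] An analytic function on a connected normal space vanishes if its germ at one point is zero \cite[\S3.3]{berkovich1}.
\item[(A2)] Extension of the ground field induces flat maps of local rings \cite[\S2.1]{berkovich2}.
\item[(A3)] Let $Z' \to Z$ be a boundaryless morphism of good analytic spaces, such as the analytification of a morphism of varieties, and let $z'$ be a point with image $z$. If $\calO_{Z,z}$ is a field, then the restriction map $\calO_{Z',z'} \to \calO_{Z'_z,z'}$ to the fiber is flat \cite[Theorem~6.3.3]{ducros}.
\end{itemize}
A flat local homomorphism is injective, and this is all that we need from (A2) and (A3).

\subsection{The de Rham torsor}
\label{S:torsor}
Fix a Shimura datum of Hodge type, an odd prime $p$, a neat level that is hyperspecial at $p$, and a place of the reflex field with completion $\QQ_p$. Let $\gothS$ be the base change to $\calO_K$ of the smooth integral model \cite{kisin}. It carries an abelian scheme, whose first de Rham cohomology we denote by $\calH$. This bundle has a Hodge filtration $\omega \subset \calH$, the Gauss--Manin connection, and a family of horizontal Hodge tensors.

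Let $G \subset \mathrm{GL}(W)$ be the reductive group over $\ZZ_p$ defined by the corresponding tensors. The Hodge cocharacter may be taken over $\ZZ_p$, and gives a decomposition $W = W^0 \oplus W^1$. Let $P = LN$ and $\bar P = L \bar N$ be the stabilizers of $W^1$ and $W^0$; they are opposite parabolic subgroups with common Levi subgroup $L$. We write $\calG$ for the $G$-torsor over $\gothS$ of tensor-preserving isomorphisms $\alpha: W \otimes \calO \cong \calH$, and $\calP \subset \calG$ for the $P$-torsor of those with $\alpha(W^1) = \omega$.

The flag bundle $\calF = \calG/\bar P$ is a closed subscheme of the Grassmannian of $\calH$. The morphism
\[
\pi: \calP \longrightarrow \calF, \qquad \alpha \longmapsto \alpha(W^0),
\]
is an $L$-torsor over the open subscheme of $\calF$ that parametrizes complements of $\omega$.

\subsection{The Igusa tower}
The Igusa tower $\Ig = \varprojlim \Ig_n$ is a pro-\'etale $L(\ZZ_p)$-torsor over the $p$-adic formal ordinary locus of $\gothS$. The ring of \emph{$p$-adic automorphic forms} is $\scrM = \calO(\Ig)[1/p]$. A point of $\Ig$ trivializes both $\omega$ and the unit root subbundle of $\calH$. This gives an $L(\ZZ_p)$-equivariant map $\iota$ from $\Ig$ to the completion of $\calP$, and $\pi \circ \iota$ classifies the unit root subbundle.

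Let $\Ig^\an$ be the inverse limit of the generic fibers of the $\Ig_n$. It is a compact space, and $\iota$ induces a continuous map $\Ig^\an \to \calP^\an$.

\subsection{Nearly overconvergent forms}
\label{S:noc}
We put
\[
\scrN^\dagger = \varinjlim_{\calU} \calO(\calU),
\]
where $\calU$ runs over the open neighborhoods of $\iota(\Ig^\an)$ in $\calP^\an$.\footnote{The definition in \cite{GHH} uses the neighborhoods of the closure of the image in the associated adic space. That closure is the preimage of $\iota(\Ig^\an)$ under the separation map, which is closed, so the two systems of neighborhoods are cofinal.} The map of Theorem A is the pullback $\iota^*: \scrN^\dagger \to \scrM$.

The Gauss--Manin connection extends the action of the Lie algebra of $P$ on $\calP$ to an action of the Lie algebra of $G$ by vector fields \cite{GHH}. These vector fields restrict to any open subspace of the torsor, as in the construction of \cite{HX} on the modular curve, so they act on $\scrN^\dagger$. The Lie algebra $\bar\gothn$ of $\bar N$ acts by the Maass--Shimura operators. A form has \emph{finite order} if it is killed by a power of the Lie algebra $\gothn$ of $N$, and it is \emph{overconvergent} if it is killed by $\gothn$. We write $\scrM^\dagger \subset \scrN^\dagger$ for the ring of overconvergent forms. They are the functions that are locally constant on the fibers of $\calP \to \calP/N$, that is, those that do not depend on the splitting.

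\section{Analytic relations satisfied by a slope filtration}
We now prove Theorem B. In this section $p$ is any prime, and $\gothX$ is a smooth separated $\calO_K$-scheme of finite type with geometrically connected special fiber $X$.

\subsection{The overconvergent generic point}
Let $\eta \in \gothX^\an$ be the point defined by the $\varpi$-adic valuation at the generic point of $X$. We put
\[
\calE^\dagger = \calO_{\gothX^\an, \eta},
\]
and we write $\calE$ for the completed residue field at $\eta$. It is discretely valued, with residue field $k(X)$.

Let $\Spec A \subset \gothX$ be an affine open subscheme that meets $X$, let $a_1, \dots, a_n$ generate $A$, and let $\lambda>1$ lie in $p^\QQ$. We call the connected component of $\eta$ in the affinoid $\{|a_i| \leq \lambda\} \subset (\Spec A)^\an$ a \emph{standard neighborhood}. These form a basis of neighborhoods of $\eta$, because every non-zero rational function is a constant times a unit of some $A$. Thus $\calE^\dagger = \varinjlim_A A^\dagger[1/p]$, where $A^\dagger$ is the weak completion \cite{vdP}. The ring $A^\dagger$ embeds in its $\varpi$-adic completion and has $\varpi$ in its Jacobson radical. It follows that $\calE^\dagger$ is a dense subfield of $\calE$.

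For a standard neighborhood $V$, the Banach algebra $\calO(V)$, with its supremum norm, embeds in $\calE^\dagger$ by (A1). By continuity, for every $f \in \calE^\dagger$,
\begin{equation}
\label{E:shrinking}
\|f\|_V \longrightarrow |f| \quad \text{as $V$ shrinks to $\eta$.}
\end{equation}

\subsection{Functions near a section}
\label{S:near a section}
A vector $y \in \calE^d$ defines a point of $\gothX^\an \times \AAA^{d,\an}$ above $\eta$. Let $\calO_y$ be the local ring at this point, and let $Y = (Y_1, \dots, Y_d)$ be the coordinates on $\AAA^d$.

Call a pair $(c,r) \in (\calE^\dagger)^d \times \RR_{>0}^d$ \emph{admissible} if $|y_i - c_i| < r_i$ for all $i$, and if $\log p, \log r_1, \dots, \log r_d$ are linearly independent over $\QQ$. Since $\calE^\dagger$ is dense in $\calE$, there are admissible pairs with $r$ arbitrarily small. For such a pair and a small standard neighborhood $V$, the tube
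\[
\big\{ (x, Y) \;\big|\; x \in V,\ |Y_i - c_i(x)| \leq r_i \text{ for all } i \big\}
\]
is a compact neighborhood of $y$. If $(c', r')$ is admissible and $r'_i \leq r_i$ for all $i$, then by \eqref{E:shrinking} the tube of $(V', c', r')$ lies in the tube of $(V,c,r)$ once $V'$ is small enough. The tubes therefore form a filtered family of compact sets with intersection $\{y\}$, and hence a basis of neighborhoods of $y$.

Put $T = Y - c$. For a Banach algebra $C$, let $C\langle T/r \rangle$ be the ring of series $\sum_{e \in \NN^d} b_e T^e$ with $\|b_e\| r^e \to 0$, normed by $\max \|b_e\| r^e$. We define
\[
R_{c,r} = \varinjlim_V \calO(V)\langle T/r\rangle.
\]
By the above, every element of $\calO_y$ lies in $R_{c,r}$ for all admissible pairs with $r$ sufficiently small.

The next lemma is a form of Hironaka's division theorem; compare \cite{CVV} for Tate algebras and \cite{LP} for Weierstrass theory over the bounded Robba ring. The point is that $\calE^\dagger$ is not complete.

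\begin{lemma}
\label{L:division}
Let $(c,r)$ be admissible, and let $\gotha$ be an ideal of $R = R_{c,r}$. Let $\calE'$ be a complete extension of $\calE$ with the same value group, and put $B = \calE'\langle T/r\rangle \supset R$. Then
\begin{itemize}
\item[(i)] $\gotha B \cap R = \gotha$;
\item[(ii)] $\gotha B \cap \calE'[T]$ is spanned over $\calE'$ by $\gotha \cap \calE^\dagger[T]$.
\end{itemize}
\end{lemma}
\begin{proof}
By the condition on $r$, a non-zero series $h = \sum b_e T^e \in B$ has a unique exponent $e(h)$ at which $|b_e| r^e$ is maximal. The set
\[
\Sigma = \{ e(h) \mid 0 \neq h \in \gotha\}
\]
is stable under translation by $\NN^d$.

We claim that $e(h) \in \Sigma$ for every non-zero $h \in \gotha B$. If $\calE' = \calE$, this holds because $\gotha$ is dense in $\gotha B$ and $e(h)$ is a locally constant function of $h$. In general, write $h = \sum u_j f_j$ with $u_j \in B$ and $f_j \in \gotha$, and let $b$ be the coefficient of $T^{e(h)}$ in $h$. As $\calE$ is discretely valued, the Hahn--Banach theorem gives an $\calE$-linear map $\ell: \calE' \to \calE$ with $\ell(b) = 1$ and $|\ell(x)| \leq |x|/|b|$ for all $x$. Applying $\ell$ to each coefficient, we obtain an element $\ell(h) = \sum \ell(u_j) f_j$ of $\gotha\, \calE\langle T/r\rangle$ with $e(\ell(h)) = e(h)$. This proves the claim.

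By Dickson's lemma, there are $g_1, \dots, g_m \in \gotha$ such that $\Sigma$ is the union of the sets $e_j + \NN^d$, where $e_j = e(g_j)$. Since $\calE^\dagger$ is a field, we may scale them so that $g_j = T^{e_j} - h_j$, with $h_j$ of norm less than $r^{e_j}$ in $B$. Now fix a standard neighborhood over which all the $h_j$ are defined. All but finitely many terms of $h_j$ have norm less than $r^{e_j}/2$ there, and we apply \eqref{E:shrinking} to the others. We find an $\epsilon<1$ such that
\[
\|h_j\| \leq \epsilon r^{e_j} \quad \text{in } \calO(V)\langle T/r\rangle
\]
for all $j$ and all sufficiently small $V$.

Let $f$ lie in such an $\calO(V)\langle T/r\rangle$, or in $B$. Sorting its monomials, we write $f = \sum q_j T^{e_j} + \rho_0$, where $\rho_0$ has no exponent in $\Sigma$, and where $\|\rho_0\|$ and all the $\|q_j\| r^{e_j}$ are at most $\|f\|$. Then
\[
f = \sum q_j g_j + \rho_0 + f', \qquad f' = \sum q_j h_j, \qquad \|f'\| \leq \epsilon \|f\|.
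\]
Repeating this with $f'$ and summing, we see that $f$ is congruent modulo the $g_j$, in the ring in which it lies, to a series $\rho(f)$ with no exponent in $\Sigma$. By the claim, $\rho(f)$ is the only such series in $f + \gotha B$. Hence $\rho: B \to B$ is an $\calE'$-linear map with kernel $\gotha B$, and for $f \in R$ we have $\rho(f) \in R$ and $f - \rho(f) \in \gotha$. This gives (i).

In particular, the series $\rho(T^e)$ have coefficients in $\calE^\dagger$. The condition $\rho(Q) = 0$ on a polynomial $Q$ of bounded degree is thus a system of linear equations over $\calE^\dagger$ in finitely many unknowns. Its solutions over $\calE'$ are spanned by its solutions over $\calE^\dagger$, and the latter lie in $\gotha$ by (i). This gives (ii).
\end{proof}

\begin{example}
\label{E:exp}
Let $t \in \calE$ be transcendental over $\calE^\dagger$, with $|t| \leq 1$. Take $d=1$ and $y = t$. For a non-zero $f \in R$, the quotient $B/fB$ has finite dimension, so $fR$ contains a non-zero polynomial by Lemma~\ref{L:division}(ii). Hence $f(t) \neq 0$.

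Applying this to the functions $Q(Y, \exp(p^2Y))$, with $Q$ a non-zero polynomial, we see that $t$ and $\exp(p^2t)$ are algebraically independent over $\calE^\dagger$. They nevertheless satisfy the analytic relation $Y_2 = \exp(p^2Y_1)$. So the first assertion of Theorem B fails for general points of $\calE^2$.
\end{example}

\subsection{Frobenius}
We choose an $\calO_K$-linear endomorphism $\sigma$ of some $A^\dagger$ that lifts the $|k|$-power map \cite{vdP}. It defines a morphism from a neighborhood of $\eta$ to $\gothX^\an$ that fixes $\eta$, and hence isometric endomorphisms of $\calE^\dagger$ and $\calE$. Put
\[
\tE = W\big(\overline{k(X)}\big) \otimes_{W(k)} K,
\]
where $W(\cdot)$ denotes Witt vectors, and equip it with its $K$-linear Frobenius automorphism, again denoted $\sigma$. There is a $\sigma$-equivariant isometric embedding $\calE \hookrightarrow \tE$, which we fix. By an \emph{isocrystal over $\tE$} we mean a finite dimensional vector space with a $\sigma$-semilinear bijection. By the Dieudonn\'e--Manin theorem, it is the direct sum of its isoclinic components, and this decomposition is functorial.

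\begin{lemma}
\label{L:quasihomogeneous}
Let $\psi$ be a continuous $\sigma$-semilinear ring automorphism of $\tE[[U_1, \dots, U_d]]$ that preserves the span $D$ of the variables. Suppose that all the slopes of $D$ are negative. Then every ideal $J$ with $\psi(J) \subset J$ is generated by polynomials.
\end{lemma}
\begin{proof}
Write the polynomial ring $\bigoplus_n \Sym^n D$ as the direct sum of its isoclinic components $S_s$. The slopes of $\Sym^n D$ tend to $-\infty$ with $n$, so each $S_s$ consists of polynomials of bounded degree. Let $\gothm$ be the maximal ideal. Every power series $f$ is then an $\gothm$-adically convergent sum of polynomials $f_s \in S_s$.

Suppose that $f \in J$. For every $n$, the image of $J$ in $\tE[[U]]/\gothm^n$ is a subisocrystal, so it contains the image of each $f_s$. Thus $f_s \in J + \gothm^n$ for all $n$. Ideals are closed by Krull's intersection theorem. Hence $f_s \in J$, and $f$ lies in the ideal generated by the $f_s$.
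\end{proof}

\subsection{The slope filtration}
\label{S:slope}
Let $M$ be a finite dimensional $\calE^\dagger$-vector space with an isomorphism $\varphi: \sigma^*M \cong M$. We also view $M$ as a vector bundle near $\eta$. The space $M \otimes \calE$ has a unique increasing $\varphi$-stable filtration whose graded pieces are isoclinic with increasing slopes \cite{katz2}. Let $M_1, \dots, M_m$ be some of its steps, and put
\[
\Gr = \prod_{i=1}^m \Gr(\dim M_i, M), \qquad y = (M_1, \dots, M_m) \in \Gr(\calE).
\]
Choose a basis of $M$ and a standard affine chart $\Spec \calE^\dagger[Y_1, \dots, Y_d]$ of $\Gr$ that contains $y$. We are then in the situation of \S\ref{S:near a section}, and $\calO_y$ is the local ring at $y$ of the analytic Grassmannian bundle.

Let $I$ be the maximal ideal of $\calO_y$, and put $\gothp = I \cap \calE^\dagger[Y]$. These are the ideals of analytic and of algebraic relations among $y_1, \dots, y_d$. The first assertion of Theorem B is the following proposition, which does not require a connection.

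\begin{proposition}
\label{P:chow}
We have $I = \gothp \calO_y$.
\end{proposition}
\begin{proof}
Over a neighborhood of $\eta$, consider the morphism
\[
\Psi: \Gr \xrightarrow{\ \varphi^{-1}\ } \sigma^*\Gr \longrightarrow \Gr,
\]
where the second arrow is the projection covering $\sigma$. Since $\varphi(\sigma^*M_i) = M_i$, it fixes $y$. Hence $\Psi^*$ is a local endomorphism of $\calO_y$, and $\Psi^*(I) \subset I$. On the fiber over $\eta$, it induces a $\sigma$-semilinear automorphism $\psi$ of the completed local ring
\[
\widehat\calO = \tE[[Y - y]]
\]
of $\Gr_{\tE}$ at $y$. The Taylor expansion map $\calO_y \to \widehat \calO$ intertwines $\Psi^*$ and $\psi$. So the ideal $J = I \widehat\calO$ satisfies $\psi(J) \subset J$.

Over $\tE$, each $M_i$ has a $\varphi$-stable complement $M_i'$, whose slopes are all larger than those of $M_i$. The affine chart $\prod_i \Hom(M_i, M_i')$ of $\Gr_{\tE}$ is centered at $y$. Its linear coordinates span the space $D = \bigoplus_i M_i \otimes M_i'^{\vee}$, on which $\psi$ acts by the natural Frobenius. The slopes of $D$ are negative, so Lemma~\ref{L:quasihomogeneous} shows that $J$ is generated by polynomials in these coordinates. They are rational functions of $Y$ that are regular at $y$. Clearing denominators, we find that $J$ is generated by finitely many polynomials $Q_1, \dots, Q_a \in \tE[Y]$. As $\widehat\calO$ is noetherian, $J$ is also generated by finitely many elements $f_1, \dots, f_b \in I$.

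Now let $f \in I$. The ring of convergent power series in $Y-y$ over $\tE$ is a noetherian local ring with completion $\widehat\calO$. By faithful flatness, the relations
\[
Q_j \in (f_1, \dots, f_b) \qquad \text{and} \qquad f \in (Q_1, \dots, Q_a)
\]
already hold in that ring. Choose an admissible pair $(c,r)$, with $r$ so small that $f$ and the $f_i$ lie in $R = R_{c,r}$, and that these relations hold in
\[
B = \tE\langle (Y-y)/r \rangle = \tE\langle (Y-c)/r \rangle.
\]
Apply Lemma~\ref{L:division}(ii) to $\gotha = (f_1, \dots, f_b)R$. It shows that each $Q_j$ is an $\tE$-linear combination of elements of $\gotha \cap \calE^\dagger[Y] \subset \gothp$. Hence $f \in \gothp B$. By Lemma~\ref{L:division}(i), applied to the ideal $\gothp R$, we conclude that $f \in \gothp R$.
\end{proof}

\subsection{Monodromy}
\label{S:monodromy}
Suppose now that $M$ is the realization over $\calE^\dagger$ of an overconvergent $F$-isocrystal on $X$. It then has a connection $\nabla$, and the steps of the slope filtration are horizontal \cite{katz2}.

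Consider the Tannakian category generated by the underlying overconvergent isocrystal, without its Frobenius structure. Realization over $\calE^\dagger$ is a fiber functor on this category. Its automorphism group $H \subset \mathrm{GL}(M)$ is a form over $\calE^\dagger$ of the geometric monodromy group. Let $Z \subset \Gr$ be the smallest closed $\calE^\dagger$-subscheme that contains $y$. It is integral, and its ideal in our affine chart is $\gothp$. The next lemma completes the proof of Theorem B.

\begin{lemma}
\label{L:monodromy}
The subvariety $Z$ is stable under $H$.
\end{lemma}
\begin{proof}
Embed $\Gr$ in the space of lines of $M^\sharp = \bigotimes_i \wedge^{\dim M_i} M$. The point $y$ becomes a horizontal line in $M^\sharp \otimes \calE$. The degree $n$ part $\gothp_n \subset \Sym^n (M^\sharp)^\vee$ of the homogeneous ideal of $Z$ consists of the forms that vanish on this line, so it is stable under $\nabla$.

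For $\Spec A$ small enough, $\gothp_n$ therefore comes from a horizontal subbundle over $A^\dagger[1/p]$. This is an overconvergent subisocrystal of $\Sym^n (M^\sharp)^\vee$ over a dense open subset of $X$. Since $X$ is smooth, such a subobject extends to $X$ by a theorem of Kedlaya \cite[Proposition~5.3.1]{kedlaya}. Thus $\gothp_n$ is the realization of a subobject in our Tannakian category, and $H$ preserves it.
\end{proof}

\section{The $q$-expansion principle}
We return to the notation of Section~\ref{S:forms}, and deduce Theorem A.

\subsection{The unit root splitting}
To prove Theorem A we may enlarge $K$, so we assume that the connected components of the ordinary locus of $\gothS_k$ are geometrically connected. Let $X$ be one of them, and let $\gothX$ be the open subscheme of $\gothS$ obtained by removing the rest of the special fiber.

The bundle $\calH$, with its Gauss--Manin connection, is the realization of the relative rigid cohomology of the abelian scheme. This is an overconvergent $F$-isocrystal on $X$ \cite{berthelot, tsuzuki1}. We apply \S\ref{S:slope} to its unit root part, and obtain a point $y \in \calF(\calE)$, which we also view as a point of $\calF^\an$ above $\eta$. The map $\pi \circ \iota$ sends every point of $\Ig^\an$ above $\eta$ to $y$.

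We need one global input: the identity component of the geometric monodromy group of this overconvergent isocrystal is a form of $G^\der$. This is the special case, for the whole ordinary locus, of the monodromy theorem of van Hoften \cite[\S3]{vH}. It rests on D'Addezio's comparison \cite{daddezio1} of $p$-adic and $\ell$-adic monodromy groups.

\begin{proposition}
\label{P:field}
The local ring $\calO_{\calF^\an, y}$ is a field.
\end{proposition}
\begin{proof}
The Hodge tensors are horizontal, so the group $H$ of \S\ref{S:monodromy} lies in their stabilizer, which is a form of $G$ over $\calE^\dagger$. Its identity component is semisimple of dimension $\dim G^\der$, and is therefore the derived group of this stabilizer. In particular, it acts transitively on the flag variety $\calF_{\calE^\dagger}$.

The variety $Z$ is a non-empty closed subvariety of $\calF_{\calE^\dagger}$, so $Z = \calF_{\calE^\dagger}$ by Lemma~\ref{L:monodromy}. Hence $\calO_{\calF^\an,y} = \calO_y/\gothp\calO_y$, which is a field by Proposition~\ref{P:chow}.
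\end{proof}

\begin{proof}[Proof of Theorem A]
Let $\calU$ be an open neighborhood of $\iota(\Ig^\an)$, and let $F \in \calO(\calU)$ satisfy $\iota^*F = 0$. We show that $F$ vanishes on every connected component of $\calU$ that meets $\iota(\Ig^\an)$.

The formal schemes $\Ig_n$ are smooth, and finite \'etale over the ordinary locus. So each connected component of their generic fibers contains exactly one point above the points $\eta$ attached to the components $X$. An inverse limit of compact connected spaces is connected, and it follows that every connected component of $\Ig^\an$ contains a point $\tilde z$ above some $\eta$. By (A1), it suffices to show that the germ of $F$ at $z = \iota(\tilde z)$ is zero.

Represent $\tilde z$ by a point with values in a complete extension $C$ of $\calE$. Acting on this point identifies the fiber $\pi^{-1}(y)$, after extension of scalars to $C$, with $L_C^\an$. The function $F$ restricts to an analytic function near the identity of $L_C^\an$. It vanishes on $L(\ZZ_p)$, because $\iota$ is equivariant. In exponential coordinates it is a convergent power series that vanishes on a $\ZZ_p$-lattice, so its germ at the identity is zero.

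By (A2), the image of $F$ in the local ring of $\pi^{-1}(y)$ at $z$ is zero. By Proposition~\ref{P:field} and (A3), the germ of $F$ in $\calO_{\calP^\an, z}$ is zero.
\end{proof}

\begin{remark}
The theorem also holds in families. If $A$ is an affinoid $K$-algebra, such as the ring of functions on a piece of weight space, then a form with coefficients in $A$ can be expanded in an orthogonal basis of $A$. The proof above applies to all the coefficients at once, on the same neighborhood.
\end{remark}

\subsection{$q$-expansions and twists}
Suppose from now on that $G = \mathrm{GSp}_{2g}$. A $p$-adic Siegel modular form is determined by its $q$-expansions $\sum a(T) q^T$ at a set of cusps that meets every component of the Igusa tower. By Theorem A, the same is true of a nearly overconvergent form.

Let $\Lambda$ be the module of symmetric $g \times g$ matrices over $\ZZ_p$. We identify $\Sym \bar\gothn$ with the ring of polynomial functions $\phi$ on $\Lambda$, in such a way that $\phi$ multiplies $a(T)$ by $\phi(T)$. By \cite[Theorem~B]{GHH}, this extends to continuous actions of the algebra of locally analytic functions on $\Lambda$, both on $\scrN^\dagger$ and on $\scrM$, which are compatible with $\iota^*$.

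For a continuous character $\chi: \ZZ_p^\times \to K^\times$, let $w(\chi)$ be its derivative at $1$. Let $\phi_\chi$ be the function on $\Lambda$ that equals $\chi(\det T)$ when $\det T$ is a unit, and $0$ otherwise. A form $f$ is \emph{depleted} if $\phi_{\mathbf 1} \cdot f = f$. It has \emph{weight} $\kappa: \ZZ_p^\times \to K^\times$ if $\mathrm{GL}_g(\ZZ_p) \subset L(\ZZ_p)$ acts on it by $\kappa \circ \det$, with the convention that sections of $(\det \omega)^n$ have weight $x \mapsto x^n$. We call an element of $\scrM$ overconvergent if it lies in $\iota^*\scrM^\dagger$.

\begin{corollary}
\label{C:twists}
Let $f = \sum a(T) q^T$ be a non-zero depleted overconvergent Siegel modular form of genus $g$ and weight $\kappa$. The $p$-adic form $\sum \chi(\det T) a(T) q^T$ is overconvergent if and only if
\[
w(\chi) = 0 \qquad \text{or} \qquad w(\chi) = \frac{g+1}2 - w(\kappa).
\]
\end{corollary}
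\begin{proof}
The form in question is $\iota^*(\phi_\chi \cdot f)$. By Theorem A, it is overconvergent if and only if $\gothn$ kills the element $\phi_\chi \cdot f$ of $\scrN^\dagger$.

The matrix entries $T_{ab}$ span $\bar\gothn$. There are standard generators $E_{ij}$ of $\mathfrak{gl}_g$ and $N_{ij} = N_{ji}$ of $\gothn$ such that
\begin{align*}
[E_{ij}, T_{ab}] &= \delta_{ja} T_{ib} + \delta_{jb} T_{ia},\\
[N_{ij}, T_{ab}] &= \tfrac14 \big( \delta_{ia} E_{bj} + \delta_{ib} E_{aj} + \delta_{ja} E_{bi} + \delta_{jb} E_{ai}\big).
\end{align*}
We have $E_{ij} f = w(\kappa) \delta_{ij} f$ and $N_{ij} f = 0$. Put $\partial_{ij} = \frac{1+\delta_{ij}}2 \frac{\partial}{\partial T_{ij}}$. The differential operators
\[
2 \sum_a T_{ia} \partial_{aj} + w(\kappa)\delta_{ij} \qquad \text{and} \qquad B_{ij} = \sum_{a,b} T_{ab} \partial_{ia} \partial_{jb} + w(\kappa) \partial_{ij}
\]
have the same commutators with $T_{ab}$ as $E_{ij}$ and $N_{ij}$, and they act on the constant function $1$ as the latter act on $f$. By induction on the degree, we obtain
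\begin{equation}
\label{E:bessel}
N_{ij}(\phi \cdot f) = (B_{ij}\phi) \cdot f
\end{equation}
for every polynomial $\phi$. Polynomials are dense in the locally analytic functions, and the images in $\scrM$ of the two sides are continuous in $\phi$. By Theorem A again, \eqref{E:bessel} holds for every locally analytic $\phi$.

Put $s = w(\chi)$, and write $S = T^{-1}$ on the locus where $\det T$ is a unit. There we have
\[
\partial_{ij} \phi_\chi = s S_{ij} \phi_\chi \qquad \text{and} \qquad \partial_{ia} S_{jb} = -\tfrac12 (S_{ij} S_{ab} + S_{ja} S_{ib}).
\]
It follows that
\[
B_{ij} \phi_\chi = \gamma\, S_{ij} \phi_\chi, \qquad \text{where } \gamma = s\Big(s + w(\kappa) - \frac{g+1}2\Big).
\]
If $\gamma = 0$, then $\gothn$ kills $\phi_\chi \cdot f$. Conversely, suppose that it does. Applying $T_{ij} \phi_{\chi^{-1}}$ to \eqref{E:bessel} and summing over $i$ and $j$, we get $0 = g \gamma\, \phi_{\mathbf 1} \cdot f = g\gamma f$. Hence $\gamma = 0$.
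\end{proof}

\begin{example}
Take $g=1$, and let $\theta = q \frac d{dq}$. For a non-zero depleted overconvergent form $f$ of weight $n$, the corollary says that a $p$-adic power $\theta^s f$ is overconvergent exactly when $s = 0$ or $s = 1-n$. For positive integers $s$, this goes back to \cite{CGJ} and to Coleman's theorem on $\theta^{1-n}$ \cite{coleman}. For eigenforms, the condition on $s$ is also explained by the results of Howe \cite{howe} and Pan \cite{pan} on Hodge--Tate--Sen weights.
\end{example}

\begin{thebibliography}{9999}

\bibitem[AI]{AI}
F.~Andreatta and A.~Iovita, Triple product $p$-adic $L$-functions associated to finite slope $p$-adic families of modular forms, {\it Duke Math.\ J.} {\bf 170} (2021).

\bibitem[B1]{berkovich1}
V.~Berkovich, {\it Spectral theory and analytic geometry over non-Archimedean fields}, Math.\ Surveys Monogr.\ {\bf 33}, Amer.\ Math.\ Soc., 1990.

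\bibitem[B2]{berkovich2}
V.~Berkovich, \'Etale cohomology for non-Archimedean analytic spaces, {\it Publ.\ Math.\ IH\'ES} {\bf 78} (1993).

\bibitem[Be]{berthelot}
P.~Berthelot, G\'eom\'etrie rigide et cohomologie des vari\'et\'es alg\'ebriques de caract\'eristique $p$, {\it M\'em.\ Soc.\ Math.\ France} {\bf 23} (1986).

\bibitem[CVV]{CVV}
X.~Caruso, T.~Vaccon, and T.~Verron, Gr\"obner bases over Tate algebras, in {\it Proceedings of ISSAC 2019}, ACM, 2019.

\bibitem[C]{coleman}
R.~Coleman, Classical and overconvergent modular forms, {\it Invent.\ Math.} {\bf 124} (1996).

\bibitem[CGJ]{CGJ}
R.~Coleman, F.~Gouv\^ea, and N.~Jochnowitz, $E_2$, $\Theta$, and overconvergence, {\it Int.\ Math.\ Res.\ Not.} {\bf 1995}, no.~1.

\bibitem[D1]{daddezio1}
M.~D'Addezio, The monodromy groups of lisse sheaves and overconvergent $F$-isocrystals, {\it Selecta Math.} {\bf 26} (2020).

\bibitem[D2]{daddezio2}
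M.~D'Addezio, Parabolicity conjecture of $F$-isocrystals, {\it Ann.\ of Math.} {\bf 198} (2023).

\bibitem[DR]{DR}
H.~Darmon and V.~Rotger, Diagonal cycles and Euler systems I: a $p$-adic Gross--Zagier formula, {\it Ann.\ Sci.\ \'Ec.\ Norm.\ Sup\'er.} {\bf 47} (2014).

\bibitem[Du]{ducros}
A.~Ducros, {\it Families of Berkovich spaces}, Ast\'erisque {\bf 400} (2018).

\bibitem[GHH]{GHH}
A.~Graham, P.~van Hoften, and S.~Howe, $p$-adic Maass--Shimura operators on $\mu$-ordinary Igusa varieties, preprint, arXiv:2607.07427.

\bibitem[GPR]{GPR}
A.~Graham, V.~Pilloni, and J.~Rodrigues Jacinto, $p$-adic interpolation of Gauss--Manin connections on nearly overconvergent modular forms and $p$-adic $L$-functions, preprint, 2023.

\bibitem[HX]{HX}
R.~Harron and L.~Xiao, Gauss--Manin connections for $p$-adic families of nearly overconvergent modular forms, {\it Ann.\ Inst.\ Fourier} {\bf 64} (2014).

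\bibitem[vH]{vH}
P.~van Hoften, On the ordinary Hecke orbit conjecture, {\it Algebra Number Theory} {\bf 18} (2024).

\bibitem[H]{howe}
S.~Howe, Overconvergent modular forms are highest-weight vectors in the Hodge--Tate weight zero part of completed cohomology, {\it Forum Math.\ Sigma} {\bf 9} (2021).

\bibitem[K1]{katz}
N.~Katz, $p$-adic properties of modular schemes and modular forms, in {\it Modular functions of one variable, III}, Lecture Notes in Math.\ {\bf 350}, Springer, 1973.

\bibitem[K2]{katz2}
N.~Katz, Slope filtration of $F$-crystals, {\it Ast\'erisque} {\bf 63} (1979).

\bibitem[Ke]{kedlaya}
K.~Kedlaya, Semistable reduction for overconvergent $F$-isocrystals I: unipotence and logarithmic extensions, {\it Compos.\ Math.} {\bf 143} (2007).

\bibitem[Ki]{kisin}
M.~Kisin, Integral models for Shimura varieties of abelian type, {\it J.\ Amer.\ Math.\ Soc.} {\bf 23} (2010).

\bibitem[LP]{LP}
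C.~Lazda and A.~P\'al, {\it Rigid cohomology over Laurent series fields}, Springer, 2016.

\bibitem[L]{liu}
Z.~Liu, Nearly overconvergent Siegel modular forms, {\it Ann.\ Inst.\ Fourier} {\bf 69} (2019).

\bibitem[P]{pan}
L.~Pan, On locally analytic vectors of the completed cohomology of modular curves, {\it Forum Math.\ Pi} {\bf 10} (2022).

\bibitem[vdP]{vdP}
M.~van der Put, The cohomology of Monsky and Washnitzer, {\it M\'em.\ Soc.\ Math.\ France} {\bf 23} (1986).

\bibitem[T1]{tsuzuki1}
N.~Tsuzuki, On base change theorem and coherence in rigid cohomology, {\it Doc.\ Math.}, Extra Volume Kato (2003).

\bibitem[T2]{tsuzuki2}
N.~Tsuzuki, Minimal slope conjecture of $F$-isocrystals, {\it Invent.\ Math.} {\bf 231} (2023).

\bibitem[U]{urban}
E.~Urban, Nearly overconvergent modular forms, in {\it Iwasawa theory 2012}, Springer, 2014.

\end{thebibliography}
\end{document}
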